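# Howe duality for the metaplectic group and $\mathfrak{osp}(m+2p|2q)$, with or without complete reducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krýsl determined the commutant of the metaplectic group on $\Lambda V\otimes S$, where $S$ is the Segal–Shale–Weil module. We determine the commutant on $(\operatorname{Sym}V)^{\otimes p}\otimes(\Lambda V)^{\otimes q}\otimes S^{\otimes m}$ for all $p,q,m$ and in every rank. This module is usually not completely reducible, and we find exactly when it is. For $m=1$ we decompose it explicitly. The main tool is a description of all $\mathfrak{sp}(V)$-finite operators between the constituents of $S^{\otimes m}$.

## 1. Setting and results

### 1.1 Notation

Fix $n,m\ge1$ and $p,q\ge0$ with $p+q\ge1$. Let $(V,\omega)$ be a complex symplectic space with symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$, where $\omega(e_i,f_j)=\delta_{ij}$. Put $G=Sp(V)$. Its Lie algebra $\mathfrak g$ is spanned by the maps
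$$X_{v,w}:z\mapsto\omega(w,z)v+\omega(v,z)w.$$
Let $\mathfrak p^+,\mathfrak k,\mathfrak p^-$ be the spans of the $X_{e_i,e_j}$, the $X_{e_i,f_j}$ and the $X_{f_i,f_j}$. We use the Cartan basis $h_i=-X_{e_i,f_i}$, so that $e_i$ has weight $\varepsilon_i$, and the usual positive roots, so that $\rho=(n,\dots,1)$.

The simple module of highest weight $\mu$ is $L(\mu)$. For a partition $\lambda$ we write $F_\lambda=L(\lambda)$. Its size, length and transpose are $|\lambda|$, $\ell(\lambda)$ and $\lambda'$, and $\mathbb S_\lambda$ is the Schur functor.

Let $\mathcal P=\mathbb C[x_{ia}:1\le i\le n,\ 1\le a\le m]$, and let $\mathcal W$ be its algebra of polynomial differential operators. Define $v_a\in\mathcal W$, linearly in $v\in V$, by $(e_i)_a=\partial/\partial x_{ia}$ and $(f_i)_a=x_{ia}$. Then $[v_a,w_b]=\delta_{ab}\omega(v,w)$, and $\mathfrak g$ acts on $\mathcal P$ by
$$\pi(X_{v,w})=\tfrac12\sum_a(v_aw_a+w_av_a).$$
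For $m=1$ this is the Segal–Shale–Weil module $S$, and in general $\mathcal P=S^{\otimes m}$. The group $H=O(m,\mathbb C)$ acts on the index $a$ and commutes with $\mathfrak g$.

We study the $\mathfrak g$-module
$$\mathcal F=\mathcal A\otimes\mathcal P,\qquad \mathcal A=\operatorname{Sym}(V\otimes\mathbb C^{p|q})=(\operatorname{Sym}V)^{\otimes p}\otimes(\Lambda V)^{\otimes q}.$$
It is graded by the degree in $\mathcal A=\bigoplus_d\mathcal A_d$.

Let $\mathcal D$ be the algebra of polynomial differential operators on the superalgebra $\mathcal A$. Then $\mathcal D\otimes\mathcal W$ is the Weyl–Clifford algebra of $V\otimes\mathbb C^{m+2p|2q}$. Its $G$-invariant supersymmetrized quadratic elements form the Lie superalgebra
$$\mathfrak g'\cong\mathfrak{osp}(m+2p|2q).$$
Let $\mathcal B\subset\operatorname{End}_{\mathfrak g}(\mathcal F)$ be the associative algebra generated by $\mathfrak g'$ and $H$.

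When $p=0$, a change of vacuum identifies $\mathcal F$ with the polynomials in $n$ vector variables on the superspace $\mathbb C^{m|2q}$.

### 1.2 Previous results

- Krýsl [Kr] treated $(m,p,q)=(1,0,1)$. He proved $\operatorname{End}_{\mathfrak g}(\mathcal F)=\mathcal B$ and decomposed $\mathcal F$ under $\mathfrak g\times\mathfrak{osp}(1|2)$. His projections $R_\pm$ span the group algebra of $O(1)$.
- De Bie, Somberg and Souček [DSS] decomposed $\mathcal F$ for $(m,p,q)=(1,1,0)$.
- Coulembier [Co] treated $n=1$, $p=0$. He proved Howe duality for $m-2q\notin\{0,-2,-4,\dots\}$ and described the indecomposable spaces of harmonics in the remaining cases.
- The cases with one tensor factor missing are due to Kashiwara–Vergne [KV], Howe [Ho] and Cheng–Zhang [CZ].
- Merino and Salmasian [MS] computed the invariants inside the Weyl–Clifford algebra for all irreducible reductive dual pairs in an orthosymplectic supergroup. They deduced Howe duality for $(SpO(2q|1),\mathfrak{osp}(2k|2l))$. This gives the abstract duality for $m=1$, $p=0$, without highest weights. Lávička and Merino [LM] made the case $k=l=1$ explicit.

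The usual passage from invariant differential operators to all intertwining operators is by averaging. It needs a semisimple action on finite-dimensional pieces. Here $\mathfrak g$ does not act locally finitely, and in general neither member of the pair acts semisimply.

### 1.3 New results

Let $\mathcal I$ be the set of isomorphism classes of indecomposable direct summands of finite length of the $\mathfrak g$-module $\mathcal F$. For $Q\in\mathcal I$ put
$$\theta(Q)=\operatorname{Hom}_{\mathfrak g}(Q,\mathcal F)\big/\{\text{maps that are not split injections}\}.$$

**Theorem A.** *The following hold for all $n,m,p,q$.*

1. *Every $T\in\operatorname{End}_{\mathfrak g}(\mathcal F)$ agrees with an element of $\mathcal B$ on any given finitely generated $\mathfrak g$-submodule. In particular, $\operatorname{End}_{\mathfrak g}(\mathcal F)=\mathcal B$ if $m=1$ and $p=0$.*
2. *The map $Q\mapsto\theta(Q)$ is a bijection from $\mathcal I$ onto the set of isomorphism classes of simple $\mathcal B$-subquotients of $\mathcal F$.*

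**Theorem B.** *The following are equivalent.*

- *(a) $\mathcal F$ is a semisimple $\mathfrak g$-module.*
- *(b) $\mathcal F$ is a semisimple $\mathcal B$-module.*
- *(c) Either $m=1$; or $n=1$ and $m$ is odd; or $p=0$ and $m-2q\ge2n-1$.*

*When they hold, $\mathcal F\cong\bigoplus_{Q\in\mathcal I}Q\otimes\theta(Q)$.*

For a partition $\lambda$ with $\ell(\lambda)\le n$, put
$$E^+_\lambda=L(\lambda_1-\tfrac12,\dots,\lambda_n-\tfrac12),\qquad E^-_\lambda=L(\lambda_1-\tfrac12,\dots,\lambda_{n-1}-\tfrac12,-\lambda_n-\tfrac32).$$
Call $\lambda$ *admissible* if also $\lambda_{p+1}\le q$.

For $m=1$, the degree zero part of $\mathfrak g'$ is $\mathfrak{gl}(p|q)$. It acts on $\mathcal A$ by the natural action plus $n$ times the supertrace. For admissible $\lambda$, let $\Theta_\lambda$ be the simple graded $\mathfrak g'$-module whose lowest component is $\mathbb S_\lambda(\mathbb C^{p|q})\otimes\mathbb C_{n\,\mathrm{str}}$.

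**Theorem C.** *For $m=1$ there is an isomorphism of $\mathfrak g\times\mathfrak{osp}(2p+1|2q)$-modules*
$$\operatorname{Sym}(V\otimes\mathbb C^{p|q})\otimes S\;\cong\bigoplus_{\lambda\text{ admissible}}(E_\lambda^+\oplus E_\lambda^-)\otimes\Theta_\lambda .$$

For $(m,p,q)=(1,0,1)$, Theorems A(1) and C are the two main theorems of [Kr], stated for the underlying Harish-Chandra modules.

The commutant theorem also holds for the real groups, with any number of the factors $S$ replaced by their duals. Let $U_{\mathbb R}$ be a nondegenerate real quadratic space of dimension $m$ and any signature. Let $\mathcal S=\mathcal S(U_{\mathbb R}^n)$ be the Schrödinger model for the pair $(Mp(2n,\mathbb R),O(U_{\mathbb R}))$. The orthogonal group acts on it by linear substitutions, and $\mathcal W$ acts as the algebra of polynomial differential operators. We give continuous operators $\mathcal S\to\mathcal S'$ the weak topology of their Schwartz kernels.

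**Theorem D.** *Let $F$ be a finite-dimensional $G$-module. Every continuous $\mathfrak g$-map $\mathcal S\to F\otimes\mathcal S'$ lies in the closed span of the operators $w\gamma$, where $w\in(F\otimes\mathcal W)^G$ and $\gamma\in O(U_{\mathbb R})$.*

*Consequently, every continuous $Mp(2n,\mathbb R)$-map $\mathcal A_d\otimes\mathcal S\to\mathcal A_{d'}\otimes\mathcal S'$ is a weak limit of restrictions of elements of the algebra generated by $\mathfrak g'$ and $O(U_{\mathbb R})$.*

For trivial $F$, the first assertion is a form of the invariant distribution theorem of Kudla–Rallis and Zhu [KR, Zh]. To my knowledge, Theorems A–D are new outside the special cases credited above. In the non-semisimple case we do not describe the internal structure of the individual summands $Q$.

### 1.4 Quoted results

Besides textbook representation theory, we use the following.

**(K1)** [Ho] The algebra $(\mathcal D\otimes\mathcal W)^G$ is generated by $\mathfrak g'$. The ring $\mathcal P^H$ is generated by the polynomials $\sum_ax_{ia}x_{ja}$.

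**(K2)** [KV] We have $\mathcal P=\bigoplus_\sigma L_\sigma\otimes U_\sigma$, summed over partitions with $\ell(\sigma)\le n$ and $\sigma'_1+\sigma'_2\le m$. Here $U_\sigma$ is the simple $H$-module labelled by $\sigma$, and
$$L_\sigma=L_\sigma^{(m)}=L(-\sigma_n-\tfrac m2,\dots,-\sigma_1-\tfrac m2).$$

**(K3)** [Ho, CZ] Under $G\times\mathfrak{osp}(2p|2q)$ we have $\mathcal A=\bigoplus_{\nu\text{ admissible}}F_\nu\otimes N_\nu$. The lowest component of $N_\nu$ has degree $|\nu|$ and equals $\mathbb S_\nu(\mathbb C^{p|q})\otimes\mathbb C_{n\,\mathrm{str}}$.

**(K4)** [Hu, KW] Let $W_\mu$ be the integral Weyl group of $\mu$. In category $\mathcal O$, $\operatorname{Ext}^1(L(\mu),L(\mu'))=0$ unless $\mu'\ne\mu$ and $\mu'+\rho\in W_\mu(\mu+\rho)$. If $\mu+\rho$ is positive on all positive integral coroots, then
$$\operatorname{ch}L(\mu)=\Delta^{-1}\sum_{w\in W_\mu}\det(w)\,e^{w(\mu+\rho)},$$
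where $\Delta$ is the Weyl denominator of $\mathfrak g$.

## 2. All $\mathfrak g$-finite operators on $\mathcal P$

Let $P_\sigma$ be the projection onto the summand $\sigma$ in (K2). Let $\mathcal L$ be the space of $T\in\operatorname{End}_{\mathbb C}(\mathcal P)$ such that:

- $T$ generates a finite-dimensional $\mathfrak g$-module under $X\cdot T=[\pi(X),T]$;
- $P_\tau TP_\sigma=0$ for all but finitely many pairs $(\sigma,\tau)$.

This is a rational $G$-module. By Schur's lemma, its invariants are
$$\mathcal R:=\mathcal L^G=\bigoplus_\sigma1\otimes\operatorname{End}(U_\sigma).$$
By the Peter–Weyl theorem, $\mathcal R$ consists of the operators $R_\phi=\int_{O(m,\mathbb R)}\phi(\gamma)\gamma\,d\gamma$, where $\phi$ is a finite sum of matrix coefficients.

**Theorem E.** *For all $m$ and $n$, $\mathcal L=\mathcal W\mathcal R$.*

Here $\mathcal W\mathcal R$ is the span of the products. The statement is related to Kostant's problem and to the study of differential operators on $\mathcal P^H$ in [LS].

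We will show that $\mathcal L/\mathcal W\mathcal R$ has neither $G$-invariants nor $H$-invariants, and that this forces it to vanish. The proof uses the familiar doubling construction and the exterior-variable description of noncommutative Pfaffians, as in [IU]. We begin with two lemmas.

Put $\varpi=\sum_ie_i\wedge f_i\in\Lambda^2V$.

**Lemma 1.** *Let $N$ be a $\Lambda V$-module with a compatible rational $G$-action. Let $F\subset N$ be a $G$-submodule isomorphic to $F_{(k^r)}$, where $k\ge1$ and $1\le r\le n$. Suppose that $N$ contains no $F_\nu$ with $|\nu|<kr$. Then $\varpi^{n-r+1}F=0$.*

*Proof.* Put $s=n-r+1$ and $\mathcal C=G\cdot(e_1\wedge\dots\wedge e_r)\subset\Lambda^rV$. Then
$$\varpi^s\wedge\eta=0\qquad(\eta\in\mathcal C),\tag{1}$$
because this holds for $\eta=e_1\wedge\dots\wedge e_r$.

The powers $\eta^k$, for $\eta\in\mathcal C$, span a copy of $F_{(k^r)}$ in $\operatorname{Sym}^k(\Lambda^rV)$. This module is self-dual. So we may identify $F$ with the restrictions to $\mathcal C$ of the homogeneous polynomials of degree $k$. Then $\Lambda V\otimes F$ is a space of $\Lambda V$-valued functions on $\mathcal C$. Let $K$ be the kernel of the action map $\Lambda V\otimes F\to N$. It is a $G$-stable $\Lambda V$-submodule.

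For $0\le j\le r$, let $Z_j\subset\Lambda^{r-j}V\otimes F$ be the span of the functions
$$\eta\mapsto P(\eta)\,\iota_{\phi_1}\cdots\iota_{\phi_j}\eta,$$
where $P$ is homogeneous of degree $k-1$ and $\iota_\phi$ is contraction with $\phi\in V^*$. Thus $Z_r=F$.

The $G$-module $Z_{r-1}$ is a subquotient of $(V^*)^{\otimes(kr-1)}$. All its constituents $F_\nu$ have $|\nu|<kr$, so $Z_{r-1}\subset K$.

For dual bases $b_c,b_c^*$ of $V$ and $V^*$, we have $\sum_cb_c\wedge\iota_{b_c^*}\beta=d\beta$ for $\beta\in\Lambda^dV$. Hence $Z_j\subset V\wedge Z_{j+1}$ for $j<r$. It follows that $Z_j\subset K$ for all $j\le r-1$.

Now apply $P(\eta)\iota_{\phi_1}\cdots\iota_{\phi_r}$ to (1) and expand by the Leibniz rule. Every term in which some contraction falls on $\varpi^s$ lies in $\sum_{j<r}\Lambda V\wedge Z_j\subset K$. So the one remaining term lies in $K$. This proves $\varpi^s\otimes Z_r\subset K$. ∎

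Let $u_1,\dots,u_m$ be the standard basis of $\mathbb C^m$. Define $\xi_{ab}\in\mathfrak{so}(m)$ by $\xi_{ab}u_c=\delta_{ac}u_b-\delta_{bc}u_a$. On $\mathcal P$ it acts as $\sum_i(x_{ib}\partial_{ia}-x_{ia}\partial_{ib})$. With exterior variables $\zeta_1,\dots,\zeta_m$, put
$$\Pi=\sum_{a<b}\zeta_a\zeta_b\otimes\xi_{ab}\in\Lambda[\zeta]\otimes U(\mathfrak{so}(m)).$$

**Lemma 2.** *If $s\ge1$ and $\Pi^s(1\otimes U_\sigma)=0$, then $\min(\ell(\sigma),m-\ell(\sigma))<s$.*

*Proof.* This minimum is the number of nonzero entries of a highest weight $\nu$ of $U_\sigma$ as an $\mathfrak{so}(m)$-module. Suppose it is at least $s$. Then $2s\le m$, and $U_\sigma$ contains the simple $\mathfrak{so}(2s)$-module of highest weight $(\nu_1,\dots,\nu_s)$, with $\nu_s\ne0$.

The coefficient of $\zeta_1\cdots\zeta_{2s}$ in $\Pi^s$ is an element of $U(\mathfrak{so}(2s))$ of degree $s$. Its symbol is $s!$ times the Pfaffian, and it transforms under $O(2s)$ by the determinant. It is therefore central. Its Harish-Chandra image is a nonzero polynomial of degree at most $s$ that is odd in each of its $s$ variables. So its eigenvalue on the module above is a nonzero multiple of $\prod_{j=1}^s(\nu_j+s-j)\ne0$. This contradicts the hypothesis. ∎

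### Proof of Theorem E

Each $v_a$ changes the label $\sigma$ by one box, so $\mathcal L$ is a $\mathcal W$-bimodule. The integral formula for $R_\phi$ gives $R_\phi v_a\in\sum_bv_b\mathcal R$. Hence $\mathcal W\mathcal R$ is a sub-bimodule. Put
$$M=\mathcal L/\mathcal W\mathcal R.$$
Let $H$ act on $\mathcal L$ and $M$ by $\gamma\cdot T=T\gamma^{-1}$. Then $M$ is a rational $G\times H$-module. By (K2), every $H$-type $U_\sigma$ of $M$ has $\ell(\sigma)\le n$.

Define operators on $M$ by
$$v^aT=\sqrt{-1}\,Tv_a,\qquad v^{m+a}T=v_aT\qquad(1\le a\le m).$$
They satisfy $[v^A,w^B]=\delta_{AB}\omega(v,w)$ for $1\le A,B\le2m$. For each $A$, the map $v\otimes T\mapsto v^AT$ is $G$-equivariant. For each $v$, the map $u_a\otimes T\mapsto v^aT$ is $H$-equivariant. Substituting the definitions gives two identities on $M$:
$$\sum_{A=1}^{2m}v^Aw^A=X_{v,w}+m\,\omega(v,w),\tag{2}$$
$$\sum_{i=1}^n(e_i^af_i^b-f_i^ae_i^b)=\xi_{ab}+n\,\delta_{ab}\qquad(a,b\le m).\tag{3}$$

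**Step 1: $M^G=0$ and $M^H=0$.** Taking invariants is exact, and $\mathcal L^G=\mathcal R$. Hence $M^G=0$.

The $G$-module $\mathcal L^H=\mathcal LP_\emptyset$ is generated by its lowest weight vectors. Such a vector $T$ commutes with $\pi(\mathfrak p^-)$. By (K1), it then commutes with multiplication by $\mathcal P^H$. Therefore $T=T(1)P_\emptyset$, where the polynomial $T(1)$ acts by multiplication. This lies in $\mathcal W\mathcal R$, so $M^H=0$.

From now on suppose $M\ne0$. Choose a $G$-submodule $F\cong F_\lambda$ of $M$ with $|\lambda|$ minimal. By Step 1, $\lambda\neq\emptyset$.

**Step 2: $\lambda$ is a rectangle.** Define $\Omega\in\operatorname{End}(V\otimes F)$ by
$$(\omega(v,\cdot)\otimes1)\,\Omega(w\otimes T)=X_{v,w}\cdot T\qquad\text{for all }v\in V.$$
It is given by an invariant element of $\operatorname{End}(V)\otimes\mathfrak g$, so it is a multiple of the split Casimir operator. Taking $v=f_1$ and $w=e_1$ shows that it acts by $\lambda_1$ on the highest vector of $V\otimes F$.

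Put $c(\mu)=(\mu,\mu+2\rho)$, with $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$. If row $i$ of $\lambda$ has a removable box, then $\Omega$ acts on the summand $F_{\lambda-\varepsilon_i}\subset V\otimes F$ by
$$\tfrac12\big(c(\lambda-\varepsilon_i)-c(\lambda)-c(\varepsilon_1)\big)=-(\lambda_i-i+2n+1).$$

Let $z=\sum_jw_j\otimes T_j$ lie in this summand. By minimality of $|\lambda|$, we have $\sum_jw_j^AT_j=0$ for every $A$. Apply $v^A$, sum over $A$, and use (2). This gives $(\Omega+m)z=0$, and hence $m=\lambda_i-i+2n+1$.

The numbers $\lambda_i-i$ are distinct, so $\lambda$ has only one removable box. Thus
$$\lambda=(k^r),\qquad k\ge1,\quad 1\le r\le n,\qquad m=k-r+2n+1.\tag{4}$$

**Step 3: $M$ has an $H$-type with at most $n-r$ rows.** On $N=\Lambda[\zeta]\otimes M$, let $v\in V$ act by $\sum_{a\le m}\zeta_a\otimes v^a$. The anticommutator of the operators of $v$ and $w$ is
$$\sum_{a,b\le m}\zeta_a\zeta_b\otimes[v^a,w^b]=0.$$
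So $N$ is a $G$-equivariant $\Lambda V$-module with the same $G$-types as $M$. By (3), $\varpi$ acts as $\Pi$.

Let $M[\lambda]$ be the $F_\lambda$-isotypic component of $M$, which is $H$-stable. Lemma 1 shows that $\Pi^{n-r+1}$ kills $1\otimes M[\lambda]$. Let $U_\sigma$ be an $H$-type of $M[\lambda]$. By Lemma 2,
$$\min(\ell(\sigma),m-\ell(\sigma))\le n-r.$$
By (4), $m-\ell(\sigma)\ge m-n>n-r$. Therefore $\ell(\sigma)\le n-r$.

**Step 4: a contradiction.** Among the $H$-types of $M$ with at most $n-r$ rows, choose $U_\sigma\subset M$ with $|\sigma|$ minimal. By Step 1, $\sigma\ne\emptyset$. Put $j=\ell(\sigma)$, and let $\tau$ be obtained from $\sigma$ by removing the last box of row $j$. Then $U_\tau$ occurs in $\mathbb C^m\otimes U_\sigma$, but not in $M$.

Let $z=\sum_bu_b\otimes T_b$ lie in this copy of $U_\tau$. Then $\sum_bv^bT_b=0$ for all $v\in V$. By (3),
$$nT_a+\sum_b\xi_{ab}T_b=0\qquad(1\le a\le m).$$
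This says that $(\Omega'+n)z=0$, where $\Omega'=-\sum_{a<b}\xi_{ab}\otimes\xi_{ab}$.

The Casimir element $-\sum_{a<b}\xi_{ab}^2$ acts on $U_\sigma$ by $c'(\sigma)=\sum_i\sigma_i(\sigma_i+m-2i)$. Hence $\Omega'$ acts on $U_\tau$ by
$$\tfrac12\big(c'(\tau)-c'(\sigma)-(m-1)\big)=-(\sigma_j-j+m-1).$$
Using $j\le n-r$ and (4), we obtain
$$n=\sigma_j-j+m-1\ \ge\ m-(n-r)=n+k+1.$$
This is impossible, so $M=0$. ∎

## 3. Proof of Theorem A

The $\mathfrak g$-module $\mathcal F$ is the direct sum of the modules $\mathcal A_d\otimes L_\sigma\otimes U_\sigma$. Each lies in category $\mathcal O$ and so has finite length.

**(1)** It suffices to treat a submodule $\mathcal F'=\mathcal A_{\le d}\otimes P\mathcal P$, where $P$ is a finite sum of distinct projections $P_\sigma$. Since $\mathcal F'$ is finitely generated, $T\mathcal F'$ lies in a submodule $\mathcal A_{\le d'}\otimes P'\mathcal P$ of the same kind.

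Let $T'$ be the restriction of $T(1\otimes P)$ to $\mathcal A_{\le d}\otimes\mathcal P$. It is a $\mathfrak g$-invariant element of
$$\operatorname{Hom}(\mathcal A_{\le d},\mathcal A_{\le d'})\otimes P'\operatorname{End}(\mathcal P)P.$$
The first factor is finite-dimensional. By invariance, the coefficients of $T'$ in the second factor span a finite-dimensional $\mathfrak g$-module. They therefore lie in $\mathcal L$.

Every linear map $\mathcal A_{\le d}\to\mathcal A$ is the restriction of an element of $\mathcal D$. Together with Theorem E, this shows that
$$(\mathcal D\otimes\mathcal W)\otimes\mathcal R\longrightarrow\operatorname{Hom}(\mathcal A_{\le d},\mathcal A)\otimes\mathcal L$$
is a surjection of rational $G$-modules. It is thus surjective on invariants. Hence $T'=\sum_jw_jR_j$, with $w_j\in(\mathcal D\otimes\mathcal W)^G$ and $R_j\in\mathcal R$.

By (K1), $w_j\in\mathcal B$. By Burnside's theorem, each $R_j$ agrees on $P\mathcal P$ with a linear combination of elements of $H$. This proves the first assertion. If $m=1$ and $p=0$, then $\mathcal F$ itself is finitely generated.

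**(2)** This is Fitting's argument, combined with (1). The ring $\operatorname{End}_{\mathfrak g}(Q)$ is local, so the maps that are not split injections form a $\mathcal B$-submodule of $\operatorname{Hom}_{\mathfrak g}(Q,\mathcal F)$.

Let $\phi:Q\to\mathcal F$ be a split injection with retraction $\kappa$. Any $\psi:Q\to\mathcal F$ equals $(\psi\kappa)\phi$, and so lies in $\mathcal B\phi$ by (1). Thus every split injection generates $\operatorname{Hom}_{\mathfrak g}(Q,\mathcal F)$. This module therefore has a unique maximal submodule, with simple quotient $\theta(Q)$. Evaluation on generators of $Q$ embeds $\operatorname{Hom}_{\mathfrak g}(Q,\mathcal F)$ in some $\mathcal F^{\oplus k}$. Hence $\theta(Q)$ is a subquotient of $\mathcal F$.

For injectivity, suppose an isomorphism $\theta(Q)\to\theta(Q')$ sends $[\phi]$ to $[\psi]$. Choose $b\in\mathcal B$ that agrees with $\phi\kappa$ on $\phi(Q)+\psi(Q')$. Then $b[\phi]=[\phi]$, so $[\phi\kappa\psi]=[\psi]\ne0$. A split injection of $Q'$ thus factors through $Q$, and so $Q'\cong Q$.

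For surjectivity, let $N_1/N_2$ be a simple $\mathcal B$-subquotient of $\mathcal F$. By (1), $N_1$ and $N_2$ are stable under $\operatorname{End}_{\mathfrak g}(\mathcal F)$. Write $\mathcal F$ as a direct sum of indecomposables, and project a vector of $N_1\setminus N_2$ onto them. This gives a split injection $\phi:Q\to\mathcal F$ and an $x\in Q$ with $\phi(x)\in N_1\setminus N_2$. Evaluation at $x$ maps $\operatorname{Hom}_{\mathfrak g}(Q,\mathcal F)=\mathcal B\phi$ onto $N_1/N_2$. Hence $N_1/N_2\cong\theta(Q)$. ∎

The definition of $\theta(Q)$ is additive in $\mathcal F$. So the multiplicity of $Q$ as a summand of $\mathcal A_d\otimes L_\sigma$ equals the multiplicity of $U_\sigma$ in the degree $d$ part of $\theta(Q)$.

## 4. Proof of Theorem C

Let $\Gamma$ be the set of weights $\mu$ for which $l=\mu+\rho$ satisfies
$$l\in(\tfrac12+\mathbb Z)^n,\qquad l_1>\dots>l_{n-1}>|l_n|.$$
For $n=1$ there is no inequality. These are exactly the highest weights of the modules $E^\pm_\lambda$. By (K2), $S=E^+_\emptyset\oplus E^-_\emptyset$.

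Write $\lambda\prec\nu$ if $\nu_1\ge\lambda_1\ge\dots\ge\nu_n\ge\lambda_n\ge0$. The formula in the next lemma is a reformulation of a theorem of Britten, Hooper and Lemire [BHL]. We include a proof.

**Lemma 3.** *If $\mu\in\Gamma$ and $F$ is finite-dimensional, then $F\otimes L(\mu)$ is semisimple. Moreover,*
$$F_\nu\otimes S\cong\bigoplus_{\lambda\prec\nu}(E_\lambda^+\oplus E^-_\lambda).$$

*Proof.* The integral roots of $\mu\in\Gamma$ are the $\pm\varepsilon_i\pm\varepsilon_j$ with $i\neq j$. Their Weyl group $W_D$ has type $D_n$. By (K4), $\operatorname{ch}L(\mu)=A_{\mu+\rho}/\Delta$, where $A_l=\sum_{w\in W_D}\det(w)e^{wl}$.

The product $\operatorname{ch}F\cdot A_{\mu+\rho}$ is $W_D$-alternating, with exponents in $(\frac12+\mathbb Z)^n$. It is therefore a linear combination of the $A_{\mu'+\rho}$ with $\mu'\in\Gamma$. So all composition factors of $F\otimes L(\mu)$ have highest weight in $\Gamma$. Distinct elements of $\Gamma+\rho$ lie in distinct $W_D$-orbits, and semisimplicity follows from (K4).

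Put $z_j=e^{\varepsilon_j}$ and $k_i=\nu_i+n+1-i$, with $k_{n+1}=0$. We have $\operatorname{ch}S=\prod_j(z_j^{1/2}-z_j^{-1/2})^{-1}$. Weyl's formula gives
$$\Delta\operatorname{ch}(F_\nu\otimes S)=\det\left(\frac{z_j^{k_i}-z_j^{-k_i}}{z_j^{1/2}-z_j^{-1/2}}\right)=\det\Big(\sum_{0<t<k_i}(z_j^t+z_j^{-t})\Big),$$
where $t$ runs over $\frac12+\mathbb Z$. Subtract from each row the next one, and expand. The result is
$$\sum_{k_i>l_i>k_{i+1}}\det(z_j^{l_i}+z_j^{-l_i})=\sum_{k_i>l_i>k_{i+1}}\big(A_{(l_1,\dots,l_n)}+A_{(l_1,\dots,l_{n-1},-l_n)}\big).$$
With $l_i=\lambda_i+n+\frac12-i$, the range of summation is $\lambda\prec\nu$. ∎

Now let $m=1$. By (K3) and Lemma 3, $\mathcal F$ is semisimple over $\mathfrak g$. As graded $\mathfrak{osp}(2p|2q)$-modules,
$$\operatorname{Hom}_{\mathfrak g}(E^\pm_\lambda,\mathcal F)\cong\bigoplus_{\nu\text{ admissible},\ \lambda\prec\nu}N_\nu.\tag{5}$$
The relation $\lambda\prec\nu$ implies $\lambda\subset\nu$. So (5) is nonzero exactly when $\lambda$ is admissible. In that case its lowest component is the lowest component of $N_\lambda$. By Theorem A, the space (5) is the simple $\mathcal B$-module $\theta(E_\lambda^\pm)$.

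It remains to check simplicity under $\mathfrak g'$ alone. Let $\mathcal P_j$ denote the polynomials of degree $j$. Every weight $\mu$ of $\mathcal A_d\otimes\mathcal P_j$ satisfies
$$\textstyle\sum_i\mu_i+\frac n2\equiv d+j\pmod 2.$$
For the highest weights of $E^+_\lambda$ and $E^-_\lambda$, the left side is congruent to $|\lambda|$ and $|\lambda|+1$ respectively. So $-1\in O(1)$ acts on the degree $d$ part of (5) by the scalar $\pm(-1)^{d-|\lambda|}$.

The degree operator lies in $\mathfrak g'+\mathbb C$. Every $\mathfrak g'$-submodule of (5) is therefore graded, and hence $O(1)$-stable. Thus (5) is a simple $\mathfrak g'$-module. A simple graded module that is bounded below is determined by its lowest component, so (5) is $\Theta_\lambda$ for both signs. ∎

Formula (5) is also the branching rule from $\Theta_\lambda$ to $\mathfrak{osp}(2p|2q)$. For $(p,q)=(0,1)$ it gives $\dim\Theta_{(1^j)}=(n-j+1)+(n-j)$, in agreement with [Kr].

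## 5. Proof of Theorem B

### (a) and (b) are equivalent

If (a) holds, the isotypic decomposition is $\mathcal F=\bigoplus_QQ\otimes\theta(Q)$. Theorem A then gives (b).

Suppose (b) holds and $Q\in\mathcal I$. The $\mathcal B$-module $\operatorname{Hom}_{\mathfrak g}(Q,\mathcal F)$ embeds in $\mathcal F^{\oplus k}$, so it is semisimple. It has a unique maximal submodule, so it is simple. Thus every nonzero map $Q\to\mathcal F$ is a split injection.

The modules $\mathcal A_d\otimes L_\sigma$ are self-dual in $\mathcal O$, so a simple quotient $L$ of $Q$ embeds in $\mathcal F$. The composite $Q\to L\to\mathcal F$ must be injective. Hence $Q$ is simple, and (a) follows.

### (c) implies (a)

If $m=1$, or if $n=1$ and $m$ is odd, every $L_\sigma$ has highest weight in $\Gamma$. Lemma 3 applies.

Let $p=0$ and $\delta:=m-2q\ge2n-1$. All coordinates of all weights of $\mathcal F$ lie in $-\frac\delta2-\mathbb Z_{\ge0}$, and $\mathfrak k$ acts locally finitely. So for any composition factor $L(\mu)$, the vector $l=\mu+\rho$ satisfies
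$$\tfrac12\ge n-\tfrac\delta2\ge l_1>\dots>l_n.$$
If $\delta$ is even, all $l_i\le0$, and $l$ is determined by the multiset $\{|l_i|\}$. If $\delta$ is odd, $l$ is determined by that multiset and the sign of $\prod_il_i$, both of which are $W_D$-invariant. In either case, distinct composition factors belong to distinct orbits of the integral Weyl group. By (K4), $\mathcal F$ is semisimple.

### (a) implies (c)

Suppose (c) fails. Then $m\ge2$, and $m$ is even if $n=1$. In each case below we find a highest weight vector $w\in\mathcal F$ that generates a non-simple module. This rules out (a), because highest weight modules are indecomposable.

**Case 1: $p\ge1$ and $n=1$.** The highest weight vector $w=e_1^{m/2}\otimes1\in\operatorname{Sym}V\otimes\mathcal P$ has weight $0$. Since $X_{f_1,f_1}w\ne0$, it does not generate $L(0)$.

**Case 2: $p\ge1$ and $n\ge2$.** Choose $k\ge1$ and $s\ge0$ with $k-s=m-n$. Then
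$$w=e_1^k\otimes(x_{n1}+\sqrt{-1}\,x_{n2})^s\in\operatorname{Sym}V\otimes\mathcal P$$
is a highest weight vector. Its weight $\mu$ satisfies $(\mu+\rho,\beta)=1$ for $\beta=\varepsilon_1+\varepsilon_n$. Hence $c(\mu-\beta)=c(\mu)$.

We first show that $L(\mu)$ has no $\mathfrak k$-type of highest weight $\mu-\beta$. Let $\tau$ be its top $\mathfrak k$-type. Let $z$ be a $\mathfrak k$-highest vector of weight $\mu-\beta$ in the generalized Verma module $\operatorname{Sym}(\mathfrak p^-)\otimes\tau$. Then $z\in\mathfrak p^-\otimes\tau$. Take dual bases $X_\alpha$ of $\mathfrak p^+$ and $Y_\alpha$ of $\mathfrak p^-$. The Casimir element gives
$$2\sum_\alpha Y_\alpha\otimes X_\alpha z=\big(c(\mu)-c(\mu-\beta)\big)z=0.$$
So $\mathfrak p^+z=0$, and $z$ maps to zero in $L(\mu)$.

On the other hand, start with $X_{f_1,f_n}w$. Set all $f_i$, and all $x_{ia}$ with $a\ge2$, equal to zero. Then apply $\sum_i\partial_{e_i}\otimes\partial_{x_{i1}}$. Both operations commute with $\mathfrak k$. The result is $k\,e_1^{k-1}\otimes x_{n1}^{s+1}$, a nonzero $\mathfrak k$-highest vector of weight $\mu-\beta$. Hence $U(\mathfrak g)w$ contains this $\mathfrak k$-type and is not simple.

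**Case 3: $p=0$ and $\delta=m-2q\le2n-2$.** Lowering $q$ replaces $\mathcal F$ by a direct summand. So take the least $q\ge1$ with $\delta\le2n-2$. Then $q=1$ or $\delta\ge2n-3$. Under our assumptions on $m$, either alternative gives $\delta\ge0$. Put
$$t=\lfloor\delta/2\rfloor,\qquad j=\delta+1-t\le n,\qquad\sigma=(2^t).$$

For $N\ge2t$, let $\tau_N$ be the $\mathfrak k$-type of highest weight $(0^{n-j},(-2)^j)-\frac N2(1^n)$. By (K2) and the Cauchy formula, $\tau_N$ occurs in $L^{(N)}_\sigma$ exactly when the $O(N)$-type $\sigma$ occurs in $\mathbb S_{(2^j)}\mathbb C^N$.

For $j\le N/2$, Littlewood's restriction rule gives $\mathbb S_{(2^j)}\mathbb C^N=\bigoplus_{i\le j}U_{(2^i)}$. For $j\le N$, the $O(N)$-modules $\mathbb S_{(2^j)}\mathbb C^N$ and $\mathbb S_{(2^{N-j})}\mathbb C^N$ are isomorphic. For $j>N$ the first is zero. Since $t\le j$, we conclude that
$$\tau_N\text{ occurs in }L^{(N)}_\sigma\iff N\ge t+j=\delta+1.\tag{6}$$
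This includes $N=0$, where $L_\emptyset^{(0)}$ is the trivial module.

Let $a=(e_1\wedge\dots\wedge e_n)^{\otimes q}$, which spans the weight space of $\mathcal A$ of weight $(q,\dots,q)$. Let $y$ be a highest weight vector of $L^{(m)}_\sigma$. Then $w=a\otimes y$ is a highest weight vector, and its weight is the highest weight of $L^{(\delta)}_\sigma$.

The other weight spaces of $\mathcal A$ span a $(\mathfrak k+\mathfrak p^-)$-submodule. Dividing by it gives a surjection of $\mathfrak k$-modules
$$U(\mathfrak g)w\to\mathbb Ca\otimes L^{(m)}_\sigma.$$
By (6), $U(\mathfrak g)w$ contains $\mathbb Ca\otimes\tau_m=\tau_\delta$, while $L^{(\delta)}_\sigma$ does not. So $U(\mathfrak g)w$ is not simple. ∎

## 6. Proof of Theorem D

**The positive definite case.** Choose the complex symplectic basis of $V$ so that the $(e_i)_a$ annihilate the Gaussian. The span of the Hermite functions is then the $\mathcal W$-module $\mathcal P$, and it is dense in $\mathcal S$. The element $h=\sum_ih_i$ acts as a nonzero multiple of the harmonic oscillator.

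Let $T:\mathcal S\to F\otimes\mathcal S'$ be a continuous $\mathfrak g$-map. Choose an approximate identity $(\phi_k)$ on $O(m,\mathbb R)$ consisting of finite sums of matrix coefficients. Then $T_k=R_{\phi_k}TR_{\phi_k}$ converges weakly to $T$.

Each $T_k$ commutes with $h$. Tempered eigendistributions of the harmonic oscillator lie in $\mathcal P$, so $T_k\mathcal P\subset F\otimes\mathcal P$. As in Section 3, Theorem E gives
$$T_k|_{\mathcal P}\in(F\otimes\mathcal L)^G=(F\otimes\mathcal W)^G\,\mathcal R.$$
By density, the same expression represents $T_k$ on $\mathcal S$. Every element of $\mathcal R$ is a weak limit of Riemann sums of elements of $O(m,\mathbb R)$. This proves the first assertion in the positive definite case.

**Arbitrary signature.** The kernels of operators $\mathcal S\to\mathcal S'$ are the tempered distributions on $\mathbb U^n$, where $\mathbb U=U_{\mathbb R}\oplus(-U_{\mathbb R})$. The space $\mathbb U$ has signature $(m,m)$, whatever the signature of $U_{\mathbb R}$.

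The adjoint action of $\mathfrak g$ on kernels is generated by multiplication by the Gram entries of $\mathbb U$ and by the corresponding Laplacians. So it depends only on the quadratic space $\mathbb U$, and it commutes with $O(\mathbb U)$.

For a maximal isotropic subspace $Y\subset\mathbb U$, let $\mathcal Z_Y$ be the space of distributions obtained by applying polynomial differential operators to Lebesgue measure on $Y^n$. If $Y$ is the graph of $\gamma\in O(U_{\mathbb R})$, then $\mathcal Z_Y$ is the space of kernels of $\mathcal W\gamma\mathcal W=\mathcal W\gamma$. The positive definite case therefore shows that
$$\big(F\otimes\mathcal S'(\mathbb U^n)\big)^{\mathfrak g}=\overline{\sum_Y(F\otimes\mathcal Z_Y)^{\mathfrak g}}.\tag{7}$$
This statement involves only $\mathbb U$.

For any $U_{\mathbb R}$, the graphs of isometries form the complement of an analytic subset of the manifold of maximal isotropic subspaces. That manifold has two components. The graphs of the identity and of a reflection lie in different components. Hence the graphs are dense.

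Given $Y$, we can thus choose $g_k\to1$ in $O(\mathbb U)$ such that every $g_kY$ is a graph. Any $z\in(F\otimes\mathcal Z_Y)^{\mathfrak g}$ is the weak limit of the elements $g_kz\in(F\otimes\mathcal Z_{g_kY})^{\mathfrak g}$. So graphs suffice in (7), which proves the first assertion.

For the second assertion, take $F=\operatorname{Hom}(\mathcal A_d,\mathcal A_{d'})$. This is a quotient of the degree $d'-d$ part of $\mathcal D$. Elements of $(F\otimes\mathcal W)^G$ therefore lift to $(\mathcal D\otimes\mathcal W)^G$, and (K1) completes the proof. ∎

## References

[BHL] D. Britten, J. Hooper, F. Lemire, *Simple $C_n$ modules with multiplicities 1 and applications*, Canad. J. Phys. 72 (1994), 326–335.

[Co] K. Coulembier, *The orthosymplectic superalgebra in harmonic analysis*, J. Lie Theory 23 (2013); arXiv:1208.3827.

[CZ] S.-J. Cheng, R. B. Zhang, *Howe duality and combinatorial character formula for orthosymplectic Lie superalgebras*, Adv. Math. 182 (2004); arXiv:math/0206036.

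[DSS] H. De Bie, P. Somberg, V. Souček, *The metaplectic Howe duality and polynomial solutions for the symplectic Dirac operator*, J. Geom. Phys. 75 (2014); arXiv:1002.1053.

[Ho] R. Howe, *Remarks on classical invariant theory*, Trans. Amer. Math. Soc. 313 (1989), 539–570.

[Hu] J. E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, Amer. Math. Soc., 2008.

[IU] M. Itoh, T. Umeda, *On central elements in the universal enveloping algebras of the orthogonal Lie algebras*, Compositio Math. 127 (2001), 333–359.

[Kr] S. Krýsl, *Howe duality for the metaplectic group acting on symplectic spinor valued forms*, J. Lie Theory 22 (2012), 1049–1063; earlier version arXiv:0805.2904.

[KR] S. Kudla, S. Rallis, *Degenerate principal series and invariant distributions*, Israel J. Math. 69 (1990), 25–45.

[KV] M. Kashiwara, M. Vergne, *On the Segal–Shale–Weil representations and harmonic polynomials*, Invent. Math. 44 (1978), 1–47.

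[KW] V. Kac, M. Wakimoto, *Modular invariant representations of infinite-dimensional Lie algebras and superalgebras*, Proc. Natl. Acad. Sci. USA 85 (1988), 4956–4960.

[LM] R. Lávička, A. Merino, *Howe duality for the dual pair $(SpO(2n|1),\mathfrak{osp}(2|2))$*, arXiv:2506.04075.

[LS] T. Levasseur, J. T. Stafford, *Rings of differential operators on classical rings of invariants*, Mem. Amer. Math. Soc. 81 (1989), no. 412.

[MS] A. Merino, H. Salmasian, *Classification and double commutant property for dual pairs in an orthosymplectic Lie supergroup*, arXiv:2208.09746.

[Zh] C.-B. Zhu, *Invariant distributions of classical groups*, Duke Math. J. 65 (1992), 85–119.
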